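\documentclass[a4paper,12pt]{amsart}
\usepackage{amsthm, amsfonts, amssymb, mathtools}
\usepackage{fullpage}

\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\A{\mathbb{A}}
\def\Gm{\mathbb{G}_m}
\def\M{\mathcal{M}}
\def\J{\mathcal{J}}
\def\K{\mathcal{K}}
\def\Y{\mathcal{Y}}
\def\mm{\mathfrak{m}}
\def\til#1{\widetilde{#1}}
\def\ovl#1{\overline{#1}}
\def\gp{\mathrm{gp}}
\def\sat{\mathrm{sat}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\LSp}{S}
\DeclareMathOperator{\BSp}{Bl}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[subsection]{Definition}
\newtheorem{exa}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

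\title{Integral morphisms and admissible log blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
F.~Kato proved that a quasi-compact morphism of fs log schemes becomes integral after an fs log blow-up, \'etale locally on the base. We prove a global theorem of Raynaud--Gruson type: over a quasi-compact base one log blow-up suffices, and its center can be confined to any log ideal off which the morphism is already integral. For fine log schemes this needs no further hypothesis. For fs log schemes the control of the center holds under a condition on the monodromy, or after a root construction, and we show that it fails in general. For proper log flat morphisms we give a construction over an arbitrary fs base that commutes with all strict base changes.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}
Our main result is the following.

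\begin{thm}\label{thm-main}
Let $f\colon X\to Y$ be a quasi-compact morphism of fine $($resp.\ fs$)$ log schemes with $Y$ quasi-compact, and let $\J\subset\M_Y$ be a coherent log ideal. In the fs case, assume that $Y$ has permutation monodromy off $\J$. Then the following are equivalent:
\begin{itemize}
\item[(a)] $f$ is integral off $\J$;
\item[(b)] there is a $\J$-admissible log ideal $\K\subset\M_Y$ such that the fine $($resp.\ fs$)$ base change of $f$ by the fine $($resp.\ fs$)$ log blow-up $\BSp_{\K}(Y)\to Y$ is integral.
\end{itemize}
In particular, taking $\J=\emptyset$, every quasi-compact morphism to a quasi-compact fine $($resp.\ fs$)$ log scheme $Y$ is made integral by a single log blow-up of $Y$ itself.
\end{thm}

Let us explain the terms. A coherent log ideal $\K$ is {\em $\J$-admissible} if its stalks are non-empty and it contains a power of $\J$. Its blow-up is then an isomorphism over the open set $U_{\J}$ where $\J=\M_Y$. We call $f$ {\em integral} (resp.\ {\em saturated}) {\em off $\J$} if
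$$
\ovl{\M}_{Y,y}[t^{-1}]\longrightarrow\ovl{\M}_{X,x}[t^{-1}]
$$
is integral (resp.\ saturated) for every geometric point $x$ of $X$, with image $y$, and every $t\in\ovl{\J}_y$. If $X$ is log regular, all these localizations occur, up to units, at generizations of $x$ (cf.\ \cite{KK4}), and the condition just says that $f$ is integral (resp.\ saturated) over $U_{\J}$.

The condition on the monodromy is stated in Definition \ref{dfn-mon}. It is vacuous for $\J=\emptyset$, and it holds if the log structure is free off $\J$. It holds for {\em every} $\J$ if $Y$ has a global chart, or if $Y$ is log regular with Zariski log structure. Neither noetherianity nor quasi-separatedness is assumed.

The starting point of this work is the theorem of F.~Kato \cite[1.1]{FK}, which provides an integralizing fs log blow-up over an \'etale neighborhood of a given point of $Y$. The version for $\Q$-integral morphisms goes back to Illusie, K.~Kato and Nakayama \cite{IKN}, and consequences for monoids that are not finitely generated are drawn in \cite{AHLS}. For log regular $Y$, a global blow-up was found by Abramovich, Temkin and W\l odarczyk \cite[3.6.11]{ATW}. Allowing root stacks, Molcho \cite{Mol} obtained a universal weak semistable reduction for proper surjective log smooth morphisms of toroidal embeddings. Adiprasito, Liu and Temkin \cite{ALT} obtained a quasi-local semistable reduction, in which the source is modified too. For noetherian fs $Y$, the last sentence of Theorem \ref{thm-main} can presumably be extracted from the methods of \cite{ALT} or from the theory of Artin fans \cite{ACMW}.

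The main point of Theorem \ref{thm-main} is the control of the center, as in the flattening theorem of Raynaud and Gruson \cite{RG}. The argument of \cite{FK}, like that of \cite[\S4]{AK}, obtains integrality by making the log structure of the base free. It therefore modifies all non-free points, even those over which $f$ is already integral. Leaving such points alone is delicate in the fs category, because fs base change can destroy integrality. It turns out that this is not always possible.

\begin{thm}\label{thm-counter}
There exist a finite Kummer log \'etale morphism $f\colon X\to Y$ of log smooth fs complex varieties and a coherent log ideal $\J\subset\M_Y$ such that $f$ is integral off $\J$, but no fs log blow-up of $Y$ that is an isomorphism over $U_{\J}$ makes $f$ integral by fs base change.
\end{thm}

The obstruction disappears if one may extract roots over the center. The next theorem also gives a global and admissible form of \cite[1.2]{FK}.

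\begin{thm}\label{thm-root}
Let $f\colon X\to Y$ be a quasi-compact morphism of fs log schemes with $Y$ quasi-compact. Suppose that $f$ is integral $($resp.\ saturated$)$ off a coherent log ideal $\J$. Then there are an fs log blow-up $Y'\to Y$ along a $\J$-admissible log ideal, and a root stack $\Y\to Y'$ that is trivial over $U_{\J}$, such that the fs base change $f_{\Y}$ is integral $($resp.\ saturated$)$.
\end{thm}

A log flat and integral morphism is flat (Lemma \ref{lem-flat}), so these theorems sharpen the flattening result \cite[1.3]{FK} in the same way. If $f$ is also proper, the construction becomes local on the base, and $Y$ can be arbitrary.

\begin{thm}\label{thm-funct}
Let $f\colon X\to Y$ be a proper, log flat and finitely presented morphism of fs log schemes. The set $U$ of points of $Y$ over which $f$ is integral is open, and one can attach to $f$ the following, compatibly with every strict base change $Y_1\to Y$.
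\begin{itemize}
\item[(1)] A morphism $Y'\to Y$, which is an fs log blow-up over each quasi-compact open subset, such that $f_{Y'}$ is integral and flat. It is an isomorphism over the open part of $U$ where the stalks of $\ovl{\M}_Y$ are free.
\item[(2)] A morphism $Y''\to Y$, again an fs log blow-up over each quasi-compact open subset, and a root stack $\Y\to Y''$, such that $f_{\Y}$ is integral and flat. Both morphisms are isomorphisms over all of $U$.
\end{itemize}
\end{thm}

This may be compared with Rydh's flatification of proper morphisms of noetherian schemes \cite{Ryd}, which is functorial for flat base changes.

\begin{rem}\label{rem-sharp}
By Theorem \ref{thm-counter}, the monodromy hypothesis cannot be removed from Theorem \ref{thm-main}, and the root stack cannot be removed from the integral case of Theorem \ref{thm-root} or from Theorem \ref{thm-funct} (2). Example \ref{exa-nonqc} shows that Theorem \ref{thm-main} needs $Y$ to be quasi-compact, that $U_{\J}$ cannot be replaced by an arbitrary open set, and that Theorem \ref{thm-funct} needs log flatness. When the monodromy hypothesis fails, we do not determine which individual fs morphisms still satisfy (b).
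\end{rem}

Section \ref{sec-int} solves the local problem for monoids. Its finiteness statement, Lemma \ref{lem-graver}, adapts the use of Graver degrees in the theory of toric Hilbert schemes \cite{PS,HS}. Section \ref{sec-lbu} makes the centers canonical, so that they glue. The fs case requires a resolution of fans relative to a subfan. We use the method of \cite{KKM}; relative resolutions of this kind were constructed by W\l odarczyk \cite{Wlo} under an ordering hypothesis on the boundary components. The theorems are proved in Section \ref{sec-proof}.

\subsection{Notation and conventions}\label{sub-notation}
Monoids are commutative and integral, and are written multiplicatively, except for $\N^k$ and lattices. We put $\ovl{Q}=Q/Q^{\times}$, and $\LSp(Q)$ is $\Spec\Z[Q]$ with its standard log structure. A {\em face quotient} of a fine monoid $Q$ is a monoid $Q/F$, where $F$ is a face; equivalently, it is a monoid $\ovl{Q[t^{-1}]}$ with $t\in Q$.

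For a homomorphism $u\colon Q\to Q'$ and a subset $E\subset Q^{\gp}$, we write $EQ'$ for $u(E)Q'\subset Q'^{\gp}$. This set is {\em principal} if it equals $eQ'$ for some $e$; one can then take $e\in u(E)$. It follows that, for non-empty $E$ and $E'$, the set $EE'Q'$ is principal if and only if $EQ'$ and $E'Q'$ are.

Stalks are taken at geometric points, which we simply call points. For $f\colon X\to Y$ we put $P_x=\ovl{\M}_{X,x}$ and $Q_y=\ovl{\M}_{Y,y}$. By the existence of charts, each point $y$ of a fine log scheme has an \'etale neighborhood $V$ and a homomorphism $Q_y\to\Gamma(V,\ovl{\M}_Y)$ that induces the identity at $y$ and identifies $Q_z$ with a face quotient of $Q_y$ for every point $z$ of $V$. The phrase ``for $z$ near $y$'' refers to a sufficiently small such $V$. Near a given point, these identifications are compatible with any given morphism. A coherent log ideal amounts to a family of ideals $K_y\subset Q_y$, natural in $y$, such that $K_z=K_yQ_z$ for $z$ near $y$. We only blow up ideals with non-empty stalks.

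\section{Integral homomorphisms}\label{sec-int}
By \cite[(4.1)]{KK1}, a homomorphism $h\colon Q\to P$ is integral precisely when every relation $h(a_1)b_1=h(a_2)b_2$, with $a_i\in Q$ and $b_i\in P$, comes from elements $a_3,a_4\in Q$ and $b\in P$ satisfying
$$
b_1=h(a_3)b,\qquad b_2=h(a_4)b,\qquad a_1a_3=a_2a_4.
$$
Localizations, face quotients and composites of integral homomorphisms are integral, and $h$ is integral if and only if $\ovl{Q}\to\ovl{P}$ is (cf.\ \cite[2.2]{FK}).

For $u\colon Q\to Q'$, let $h_{Q'}\colon Q'\to P_{Q'}$ be the push-out of $h$ in the category of integral monoids. Thus $P_{Q'}$ is the image of $P\times Q'$ in $P^{\gp}\oplus_{Q^{\gp}}Q'^{\gp}$.

\begin{dfn}\label{dfn-E}
For $\beta\in P^{\gp}$ we put
$$
E_{\beta}=E_{\beta}(h)=\{q\in Q^{\gp}\mid h(q)\beta\in P\}.
$$
For $q,q'\in Q^{\gp}$, we say that $q$ {\em divides} $q'$ if $q'/q\in Q$. A subset of $Q^{\gp}$ is {\em directed} if any two of its elements have a common divisor in it.
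\end{dfn}

\begin{lem}\label{lem-directed}
$(1)$ $h$ is integral if and only if all the sets $E_{\beta}$ are directed.

$(2)$ For $\beta\in P^{\gp}$ we have $E_{\beta}(h_{Q'})=E_{\beta}Q'$. Hence $h_{Q'}$ is integral if and only if all the sets $E_{\beta}Q'$ are directed.
\end{lem}

\begin{proof}
(1) Let $h$ be integral and $q_1,q_2\in E_{\beta}$. Write $q_2/q_1=a_1/a_2$ with $a_i\in Q$, and put $b_i=h(q_i)\beta$. The criterion gives $a_3,a_4,b$, and $q=q_1/a_3=q_2/a_4$ satisfies $h(q)\beta=b$. So $q\in E_{\beta}$ is a common divisor. Conversely, if $h(a_1)b_1=h(a_2)b_2$, then $1$ and $a_1/a_2$ lie in $E_{b_1}$. Given a common divisor $q\in E_{b_1}$, take $a_3=1/q$, $a_4=a_1/(a_2q)$ and $b=h(q)b_1$.

(2) The class of $(\beta,q')$ equals that of $(p,a')\in P\times Q'$ if and only if $p=h(q)\beta$ and $q'=u(q)a'$ for some $q\in Q^{\gp}$. This is the first assertion. The sets attached to the other elements of $P_{Q'}^{\gp}$ are translates of these.
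\end{proof}

Below we use Gordan's lemma in the following form: under a homomorphism of finitely generated abelian groups, the inverse image of a finitely generated submonoid is finitely generated.

\begin{lem}\label{lem-graver}
Let $h\colon R\to P$ be a homomorphism of fine monoids that is exact, i.e., $E_1=R$. Then each $E_{\beta}$ is a finitely generated $R$-set. Moreover, there is a finite subset $B\subset P$ with the following property. If $R\to R'$ is a homomorphism to a fine monoid and $E_{\beta}R'$ is principal for all $\beta\in B$, then $E_{\beta}R'$ is principal or empty for all $\beta\in P^{\gp}$.
\end{lem}

\begin{proof}
The graded monoid $\{(q,k)\in R^{\gp}\times\N\mid h(q)\beta^k\in P\}$ is finitely generated. Its parts of degree $0$ and $1$ are $R$ and $E_{\beta}$, which proves the first assertion.

Let $p_1,\ldots,p_n$ generate $P$. For $a\in\Z^n$, write $p^a=\prod p_i^{a_i}$, and let $a=a^+-a^-$ be the decomposition into positive and negative parts. Consider the group
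$$
L=\{(a,r)\in\Z^n\times R^{\gp}\mid p^a=h(r)\}.
$$
For each closed orthant $O\subset\Z^n$, choose a finite set of generators of the monoid $L\cap(O\times R^{\gp})$. Let $\Gamma$ be the union of these sets, and put $B=\{p^{g^+}\mid(g,r)\in\Gamma\}$.

Let $R\to R'$ be as in the statement, and suppose $E_{\beta}\neq\emptyset$. Choose a homomorphism $v\colon R'\to\N$ with $v^{-1}(0)=R'^{\times}$, and denote by $v$ also the induced map $R^{\gp}\to\Z$. By finite generation, $v$ attains its minimum on $E_{\beta}$ at some $q_0$. We show that $q_0$ generates $E_{\beta}R'$.

Let $q\in E_{\beta}$, and write $h(q_0)\beta=p^{a_0}$ and $h(q)\beta=p^a$ with $a_0,a\in\N^n$. Then $(a_0-a,q_0/q)\in L$. Hence
$$
a_0-a=\sum_jg_j,\qquad q_0/q=\prod_jr_j,
$$
where $(g_j,r_j)\in\Gamma$ and all the $g_j$ lie in one orthant. In particular, $g_j^+\leq(a_0-a)^+\leq a_0$. Put $\beta_j=p^{g_j^+}\in B$. Since $\beta_j$ divides $p^{a_0}$, we have $q_0E_{\beta_j}\subset E_{\beta}$, so that $v\geq0$ on $E_{\beta_j}$. A generator of $E_{\beta_j}R'$ divides $1$ and has $v\geq0$, and is therefore a unit. Thus $E_{\beta_j}R'=R'$. Now $r_j^{-1}\in E_{\beta_j}$, because $h(r_j^{-1})\beta_j=p^{g_j^-}$. So $q/q_0=\prod r_j^{-1}$ maps into $R'$.
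\end{proof}

\begin{dfn}
Let $h\colon Q\to P$ be a homomorphism of fine monoids. A non-empty ideal $K\subset Q$ {\em integralizes} $h$ if $h_{Q'}$ is integral for every homomorphism $Q\to Q'$ to a fine monoid such that $KQ'$ is principal.
\end{dfn}

If $K$ integralizes $h$, so does the product of $K$ with any non-empty ideal.

\begin{lem}\label{lem-principal}
Let $h\colon Q\to P$ be a homomorphism of fine monoids, and let $t\in Q$ be such that $h_{Q[t^{-1}]}$ is integral. Then $h$ is integralized by an ideal containing a power of $t$.
\end{lem}

\begin{proof}
The monoid $R=E_1$ is fine and $Q\subset R\subset Q^{\gp}$. The homomorphism $h$ extends to an exact homomorphism $R\to P$ with the same sets $E_{\beta}$. Let $B$ be given by Lemma \ref{lem-graver}. Choose a finite set $S_0\ni1$ of generators of the monoid $R$. For $\beta\in B$, choose a finite set $S_{\beta}$ of generators of the non-empty $R$-set $E_{\beta}$.

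By hypothesis, the sets $RQ[t^{-1}]$ and $E_{\beta}Q[t^{-1}]$ are directed. After adding one element of $R$ to $S_0$, and one element of $E_{\beta}$ to each $S_{\beta}$, we may therefore assume that $S_0Q[t^{-1}]$ and all $S_{\beta}Q[t^{-1}]$ are principal. Put $S=S_0\prod_{\beta\in B}S_{\beta}$, and let $e\in S$ generate $SQ[t^{-1}]$. For large $n$, the set $K=t^ne^{-1}SQ$ is an ideal of $Q$, and it contains $t^n$.

Suppose that $KQ'$ is principal. Then so are $S_0Q'$ and all $S_{\beta}Q'$. Since $1\in S_0$, we have $S_0Q'=s^{-1}Q'$ with $s\in Q'$, and so the monoid $R'=RQ'$ equals $Q'[s^{-1}]$. As $E_{\beta}R=E_{\beta}$, we have $E_{\beta}Q'=E_{\beta}R'$ for all $\beta$. For $\beta\in B$ this set equals $S_{\beta}R'$, and is principal over $R'$. By Lemma \ref{lem-graver}, every non-empty $E_{\beta}Q'$ is a translate of $Q'[s^{-1}]$. Such a set is directed over $Q'$, so $h_{Q'}$ is integral.
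\end{proof}

\begin{prop}\label{prop-relative}
Let $h\colon Q\to P$ be a homomorphism of fine monoids, with $Q$ sharp and non-trivial, and put $\mm=Q\setminus\{1\}$. Let $K\subset Q$ be a non-empty ideal such that $h_{Q'}$ is integral whenever $Q'$ is fine, $KQ'$ is principal and $\mm Q'=Q'$. Then there are an ideal $L$ that integralizes $h$ and an integer $e\geq1$ such that
$$
L(Q/F)=K^e(Q/F)\quad\text{for all faces }F\neq\{1\}.
$$
\end{prop}

\begin{proof}
Let $a$ and $t$ run through finite sets of generators of $K$ and $\mm$. Let $Q_{a,t}\subset Q^{\gp}$ be the fine monoid generated by $a^{-1}K$ and $t^{-1}\mm$. It is the increasing union of the sets $(at)^{-d}(K\mm)^d$.

By hypothesis, $h$ becomes integral over $Q_{a,t}[t^{-1}]$. So Lemma \ref{lem-principal} gives an ideal $I\subset Q_{a,t}$ that integralizes $h_{Q_{a,t}}$ and contains some $t^n$. Write generators of $I$ as $x_j/(at)^d$ with $x_j\in(K\mm)^d$, and let $L_{a,t}\subset Q$ be the ideal generated by the $x_j$ and $K^d\mm^{d+n}$. Then
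$$
L_{a,t}Q_{a,t}=(at)^dI,\qquad K^d\mm^{d+n}\subset L_{a,t}\subset K^d.
$$
Put $L=K\mm\prod_{a,t}L_{a,t}$. The inclusions give the required formula for $L(Q/F)$. If $LQ'$ is principal, then $KQ'=aQ'$ and $\mm Q'=tQ'$ for some pair $(a,t)$. Thus $Q\to Q'$ factors through $Q_{a,t}$, and the corresponding $IQ'$ is principal. Hence $h_{Q'}$ is integral.
\end{proof}

The next lemma passes from fine to fs base change without requiring the base to be free.

\begin{lem}\label{lem-sat}
Let $h\colon Q\to P$ be a homomorphism of fs monoids and $R$ a face quotient of $Q$. Let $Q\to Q'=R\times\N^k$ be a homomorphism whose first component is the quotient map. If $h_{Q'}$ is integral, then so is $Q'\to(P_{Q'})^{\sat}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem-directed}, we must show that, for $\beta\in P^{\gp}$, the set
$$
E=\{q'\in R^{\gp}\times\Z^k\mid q'^n\in E_{\beta^n}Q'\text{ for some }n\geq1\}
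$$
is directed. Let $(x_1,z_1),(x_2,z_2)\in E$. Write $R=\ovl{Q[t^{-1}]}$, and lift $x_i$ to $q_i\in Q^{\gp}$. Then $(q_it^j)^n\in E_{\beta^n}$ for suitable $n$ and $j$. Since $P$ is saturated, $q_it^j\in E_{\beta}$, and so $x_i\in E_{\beta}R$. The set $E_{\beta}R$ is the image of $E_{\beta}Q'$, and is therefore directed. Hence there is $(x,z)\in E_{\beta}Q'$ such that $x$ divides $x_1$ and $x_2$.

Choose $n$ such that the $n$-th powers of $(x,z)$, $(x_1,z_1)$ and $(x_2,z_2)$ all lie in $E_{\beta^n}Q'$. They have a common divisor $r$ in this directed set. Let $z_0$ be the componentwise minimum of $z,z_1,z_2$. Then $r$ divides $(x,z_0)^n$. So $(x,z_0)$ lies in $E$, and it divides both $(x_i,z_i)$.
\end{proof}

\begin{rem}\label{rem-stalk}
Let $X\to Y\leftarrow Y'$ be morphisms of fine (resp.\ fs) log schemes, and let $x'$ be a point of the fine (resp.\ fs) fiber product, with images $x,y,y'$. Put $Q'=\ovl{\M}_{Y',y'}$. The fiber product is charted by the push-out of charts, and push-outs commute with quotients. So its characteristic monoid at $x'$ is a face quotient of $(P_x)_{Q'}$ (resp.\ of its saturation). To prove that $X_{Y'}\to Y'$ is integral, it thus suffices to prove that all the maps $Q'\to(P_x)_{Q'}$ (resp.\ $Q'\to((P_x)_{Q'})^{\sat}$) are integral.
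\end{rem}

\section{Log blow-ups}\label{sec-lbu}
We refer to \cite[\S3]{FK} for the basic facts. The fine (resp.\ fs) log blow-up $\BSp_{\K}(Y)$ is the universal fine (resp.\ fs) log scheme over $Y$ on which $\K$ becomes locally principal, and its formation commutes with base change. If $Y$ has a chart $Q$ and $\K$ is generated by $K\subset Q$, it is covered by the log schemes $Y\times_{\LSp(Q)}\LSp(Q\langle a^{-1}K\rangle)$ for $a\in K$. Here $Q\langle a^{-1}K\rangle\subset Q^{\gp}$ is the monoid generated by $a^{-1}K$ (resp.\ its saturation).

\begin{lem}\label{lem-lift}
Let $X'\to X$ be a fine $($resp.\ fs$)$ log blow-up, $x$ a point of $X$, and $w\colon P_x\to\N$ a homomorphism. Then $w$ factors through $\ovl{\M}_{X',x'}$ for some point $x'$ over $x$.
\end{lem}

\begin{proof}
We may assume that $X$ is a log point over an algebraically closed field, so that $P=P_x$ is a chart. Let $K\subset P$ be the center. Choose $w_0\colon P\to\N$ with $w_0^{-1}(0)=\{1\}$, and let $a\in K$ minimize $(w,w_0)$ in the lexicographic order. Then $(w,w_0)$ is lexicographically non-negative on $P'=P\langle a^{-1}K\rangle$. So $w\geq0$ on $P'$, and no element of $P\setminus\{1\}$ is invertible in $P'$. Sending the units of $P'$ to $1$ and its other elements to $0$ defines the required point.
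\end{proof}

We now attach centers to combinatorial data, in a way compatible with face quotients.

\begin{dfn}\label{dfn-datum}
A {\em datum} $D=(Q;J,J_1,\ldots,J_m;T)$ consists of a sharp fine monoid $Q$, ideals $J,J_1,\ldots,J_m\subset Q$, and a finite set $T$ of isomorphism classes (under $Q$) of homomorphisms $h\colon Q\to P$ to sharp fine monoids, such that
\begin{itemize}
\item $T$ is stable under composition with face quotients of $P$;
\item $h\in T$ is integral whenever $JP=P$.
\end{itemize}
For a face $F\subset Q$, the datum $D/F$ consists of $Q/F$, the images of the ideals, and the set $T/F$ of homomorphisms $Q/F\to P$ whose composite with $Q\to Q/F$ lies in $T$.
\end{dfn}

Isomorphisms of data are defined in the evident way. The group $\Aut(D)$ is finite, since it permutes faithfully the irreducible elements of $Q$. To make a construction on data compatible with isomorphisms, it is enough to carry it out $\Aut(D)$-invariantly for one $D$ in each isomorphism class. Such choices are made below once and for all.

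\begin{prop}\label{prop-finerule}
One can attach to each datum $D$, compatibly with isomorphisms, a non-empty ideal $K_D\subset Q$ and an integer $n_D\geq1$ such that
\begin{itemize}
\item[(a)] for each face $F$, $n_{D/F}$ divides $n_D$ and $K_D(Q/F)=K_{D/F}^{n_D/n_{D/F}}$;
\item[(b)] $K_D=Q$ if $J=Q$;
\item[(c)] $K_D$ integralizes every $h\in T$.
\end{itemize}
\end{prop}

\begin{proof}
If $Q$ is trivial or $J=Q$, every $h\in T$ is integral, and we put $K_D=Q$ and $n_D=1$. Otherwise we use induction on the rank of $Q^{\gp}$. Let $F$ run through the faces other than $\{1\}$. Let $n$ be the least common multiple of the $n_{D/F}$, and put $I_F=K_{D/F}^{n/n_{D/F}}$. These ideals are compatible with further face quotients. Define
$$
K=\{a\in Q\mid\text{the image of $a$ in $Q/F$ lies in $I_F$ for all }F\neq\{1\}\}.
$$
This ideal is invariant under $G=\Aut(D)$.

We claim that $K(Q/F)=I_F$; in particular, $K$ is non-empty. Write $Q/F=\ovl{Q[t^{-1}]}$, and let $a\in Q$ map into $I_F$. For each $F'\neq\{1\}$, compatibility shows that $a$ maps into the ideal generated by $I_{F'}$ in $(Q/F')[t^{-1}]$. Hence $at^j\in K$ for large $j$, which proves the claim.

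Next, $K$ satisfies the hypothesis of Proposition \ref{prop-relative} for each $h\in T$. Indeed, suppose that $KQ'$ is principal and that some $t\neq1$ becomes invertible in $Q'$. We may replace $Q'$ by $\ovl{Q'}$, so that $Q\to Q'$ factors through $Q/F=\ovl{Q[t^{-1}]}$. Then $K_{D/F}Q'$ is principal. The homomorphism $Q/F\to\ovl{P[t^{-1}]}$ belongs to $T/F$, and its sets in the sense of Definition \ref{dfn-E} are the images of the sets $E_{\beta}(h)$. By induction, all $E_{\beta}(h)Q'$ are directed, as required.

Let $L_h$ and $e_h$ be given by Proposition \ref{prop-relative}. Then
$$
K_D=K\prod_{g\in G}\prod_{h\in T}g(L_h),\qquad n_D=n\Big(1+|G|\sum_{h\in T}e_h\Big)
$$
have the stated properties, and $K_D$ is $G$-invariant.
\end{proof}

For a sharp fs monoid $Q$, let $N=\Hom(Q^{\gp},\Z)$, and let $\sigma=\sigma_Q\subset N_{\R}$ be the dual cone. We regard elements of $Q^{\gp}$ as linear forms on $\sigma$. The faces of $\sigma$ are the cones $\sigma_{Q/F}$. For a rational cone $\kappa\subset\sigma$, let $N_{\kappa}$ be the intersection of $N$ with the span of $\kappa$, and put $Q(\kappa)=\Hom(\kappa\cap N,\N)$.

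By a {\em support function} on $\sigma$ we mean a minimum $\phi$ of finitely many rational linear forms. Its maximal domains of linearity and their faces form a fan $\Sigma_{\phi}$. If the forms belong to $Q$, we put $K_{\phi}=\{a\in Q\mid a\geq\phi\text{ on }\sigma\}$. The fs log blow-up of $\LSp(Q)$ along $K_{\phi}$ is the toric scheme of $\Sigma_{\phi}$ (cf.\ \cite[p.~31, Theorem 10]{KKM}), and its characteristic monoids are the $Q(\kappa)$ for $\kappa\in\Sigma_{\phi}$. For a face $\tau=\sigma_{Q/F}$ we have
\begin{equation}\label{eq-face}
K_{\phi}(Q/F)=K_{\phi|_{\tau}}.
\end{equation}
Indeed, if $a\geq\phi$ on $\tau$ and $t\in Q$ vanishes exactly on $\tau$, then $at^j\geq\phi$ on all rays of $\Sigma_{\phi}$ for large $j$.

\begin{dfn}
Let $A\subset\sigma$ be a non-empty union of faces. A rational cone $\kappa\subset\sigma$ is {\em simplicial over $A$} if $\lambda=\kappa\cap A$ is a face of $\kappa$ and
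$$
\kappa=\lambda+\R_{\geq0}v_1+\cdots+\R_{\geq0}v_k,
$$
where the $v_i\in N$ are primitive vectors that are linearly independent modulo the span of $\lambda$. Its {\em multiplicity} $\mu(\kappa)$ is the index of $N_{\lambda}\oplus\bigoplus\Z v_i$ in $N_{\kappa}$. If $\mu(\kappa)=1$, we call $\kappa$ {\em regular over $A$}.
\end{dfn}

Both properties pass to faces.

\begin{lem}\label{lem-resolution}
Let $\sigma\neq\{0\}$, let $G$ be a finite group of automorphisms of $(\sigma,N)$, and let $\phi$ be a $G$-invariant support function. Let $\Delta$ be the set of cones of $\Sigma_{\phi}$ contained in $\partial\sigma$.

$(1)$ There is a $G$-invariant support function $\phi'$, equal to $\phi$ on $\partial\sigma$, such that $\Sigma_{\phi'}$ refines $\Sigma_{\phi}$ and all its cones are simplicial over $\partial\sigma$.

$(2)$ If the stabilizer of each $\lambda\in\Delta$ permutes some basis of $N_{\lambda}$, then all cones of $\Sigma_{\phi'}$ can be made regular over $\partial\sigma$.
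\end{lem}

\begin{proof}
We use the following operation repeatedly. Let $Z$ be a $G$-stable set of lattice points in the interior of $\sigma$ such that no cone of the current fan contains two of them. Define $\psi(v)=\max\{c\geq0\mid v-cz\in\kappa\}$ on each cone $\kappa$ containing a point $z\in Z$, and $\psi=0$ on the other cones. This function is well defined, $G$-invariant, and zero on $\partial\sigma$. It is concave on each cone, and its domains of linearity there form the star subdivision at $Z$. So adding $\varepsilon\psi$ to the current function, for a small rational $\varepsilon>0$, gives a $G$-invariant support function whose fan is this star subdivision.

(1) Let $b(\kappa)$ be the sum of the primitive generators of the rays of $\kappa$. For $d=\dim\sigma,\ldots,1$ in turn, subdivide at the points $b(\kappa)$ with $\kappa\in\Sigma_{\phi}\setminus\Delta$ of dimension $d$. Just before step $d$, the cones have the form
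$$
\lambda+\R_{\geq0}b(\kappa_1)+\cdots+\R_{\geq0}b(\kappa_k),
$$
where $\lambda\subsetneq\kappa_1\subsetneq\cdots\subsetneq\kappa_k$ lie in $\Sigma_{\phi}$, the $\kappa_i$ are not in $\Delta$ and have dimension $>d$, and either $\lambda\in\Delta$ or $\dim\lambda\leq d$. Such a cone contains a center $b(\kappa)$ of step $d$ only if $\kappa=\lambda$, so the step is allowed. At the end $\lambda\in\Delta$, which proves (1).

(2) Start from the fan just obtained. Label each ray outside $\partial\sigma$ by the step at which it was used as a center, and continue to do so in the later steps. The labels are $G$-invariant, and distinct rays of one cone have distinct labels.

Among the cones of multiplicity $>1$, choose $\kappa_0$ such that $\lambda=\kappa_0\cap\partial\sigma$ has maximal dimension. There is a lattice point
$$
z=z_0+a_1v_1+\cdots+a_kv_k,
$$
with $z_0$ in the span of $\lambda$ and $0\leq a_i<1$ not all zero. Replacing $\kappa_0$ by a face containing $\lambda$, we may assume that all $a_i$ are positive.

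The stabilizer $H$ of $\kappa_0$ fixes each $v_i$, because of the labels. It also stabilizes $\lambda$, and so permutes a basis of $N_{\lambda}$. Translate $z$ by $N_{\lambda}$ so that the coordinates of $z_0$ in this basis lie in $[0,1)$. For $g\in H$, the vector $gz-z=gz_0-z_0$ lies in $N_{\lambda}$ and has coordinates in $(-1,1)$, so it vanishes. Add a large multiple of $b(\lambda)$ to $z$, and pass to the primitive vector on the same ray. Then $z$ is an $H$-fixed point in the relative interior of $\kappa_0$, and still $0<a_i<1$.

Any cone $\kappa$ containing $z$ has $\kappa_0$ as a face. It therefore has multiplicity $>1$, and $\kappa\cap\partial\sigma=\lambda$ by maximality. If $\kappa$ also contains $gz$ for some $g\in G$, then $g\lambda=\lambda$ for the same reason, and $gv_i=v_i$ because of the labels. Thus $g\in H$ and $gz=z$. So we may subdivide at $Z=Gz$.

A maximal cone $\kappa\ni z$ is replaced by the cones $\kappa'+\R_{\geq0}z$, where $\kappa'$ runs through the facets not containing $z$. These cones are simplicial over $\partial\sigma$. If $\kappa'$ is obtained by omitting $v_i$, the boundary part is still $\lambda$ and the new multiplicity is $a_i\mu(\kappa)<\mu(\kappa)$. Otherwise the boundary part is a facet of $\lambda$. Thus each subdivided maximal cone is replaced by finitely many cones for which the pair (dimension of the boundary part, multiplicity) is lexicographically smaller. Hence the process terminates, and at the end all multiplicities are $1$.
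\end{proof}

Let $D$ be a datum with $Q$ fs. Let $A_D\subset\sigma_Q$ be the union of $\{0\}$ and the faces $\sigma_{Q/F}$ such that $J(Q/F)=Q/F$. We say that $D$ is {\em of permutation type} if, for each such $F$, the group $\Aut(D/F)$ permutes some basis of $(Q/F)^{\gp}$. For every face $F$, this property passes from $D$ to $D/F$, and $A_{D/F}=A_D\cap\sigma_{Q/F}$.

\begin{prop}\label{prop-fsrule}
One can attach to each datum $D$ with $Q$ fs, compatibly with isomorphisms, a support function $\phi_D\geq0$ on $\sigma_Q$, with fan $\Sigma_D$, such that
\begin{itemize}
\item[(a)] $\phi_D$ restricts to $\phi_{D/F}$ on each face $\sigma_{Q/F}$;
\item[(b)] $\phi_D=0$ on $A_D$;
\item[(c)] $K_DQ(\kappa)$ is principal for all $\kappa\in\Sigma_D$;
\item[(d)] each $\kappa\in\Sigma_D$ is simplicial over $A_D$, and $\kappa\cap A_D$ is a face of $\sigma_Q$;
\item[(e)] if $D$ is of permutation type, each $\kappa\in\Sigma_D$ is regular over $A_D$.
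\end{itemize}
\end{prop}

\begin{proof}
The support functions $\chi_D=n_D^{-1}\min_{a\in K_D}a$ are compatible with faces, by Proposition \ref{prop-finerule} (a). Condition (c) means that $\chi_D$ is linear on each cone of $\Sigma_D$.

If $J=Q$ or $\dim\sigma\leq1$, put $\phi_D=0$. Otherwise $A_D\subset\partial\sigma$, and by induction on the dimension the functions $\phi_{D/F}$ for $F\neq\{1\}$ glue to a function $\phi$ on $\partial\sigma$. Since $\chi_D$ is linear on the cones of each $\Sigma_{D/F}$, the function $\phi-\delta\chi_D$ is concave on each proper face of $\sigma$ for a small rational $\delta>0$. Put
$$
\eta(v)=\max\Big\{\sum_i(\phi-\delta\chi_D)(w_i)\ \Big|\ v=\sum_iw_i,\ w_i\in\partial\sigma\Big\}\qquad(v\in\sigma).
$$
The graph of $\eta$ is the upper boundary of the rational polyhedral cone generated by the graph of $\phi-\delta\chi_D$, so $\eta$ is a support function. If $v$ lies in a proper face, so do all the $w_i$, and hence $\eta=\phi-\delta\chi_D$ on $\partial\sigma$. Thus $\eta+\delta\chi_D$ is an $\Aut(D)$-invariant support function extending $\phi$. It is linear on a cone only if both concave summands are.

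Let $\phi_D$ be obtained from $\eta+\delta\chi_D$ by Lemma \ref{lem-resolution} (1). It is non-negative, being concave and zero on the rays of $\sigma$. Properties (a), (b) and (c) are clear. Each $\kappa\in\Sigma_D$ is simplicial over $\partial\sigma$, and $\lambda=\kappa\cap\partial\sigma$ belongs to some $\Sigma_{D/F}$ with $F\neq\{1\}$. So (d) follows by induction.

If $D$ is of permutation type, then by induction each such $\lambda$ satisfies $N_{\lambda}=N_{\tau}\oplus\bigoplus\Z v_i$, where $\tau=\lambda\cap A_D$ is a face $\sigma_{Q/F'}$. The stabilizer of $\lambda$ preserves $\tau$, acts on $N_{\tau}$ through $\Aut(D/F')$, and permutes the $v_i$. Hence it permutes a basis of $N_{\lambda}$. In this case we use Lemma \ref{lem-resolution} (2) instead, and obtain (e).
\end{proof}

\section{Proofs of the theorems}\label{sec-proof}
\begin{dfn}\label{dfn-mon}
An fs log scheme $Y$ has {\em permutation monodromy off $\J$} if there are coherent log ideals $\J_1,\ldots,\J_m$ ($m\geq0$) with the following property. For every point $y$ and every $t\in\ovl{\J}_y$, the group of automorphisms of $R=\ovl{Q_y[t^{-1}]}$ that preserve each of the ideals $\ovl{\J}_{i,y}R$ permutes some basis of $R^{\gp}$.
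\end{dfn}

If all these monoids $R$ are free, one can take $m=0$. If $Y$ has a global chart, the principal ideals given by generators of the chart make the groups trivial. If $Y$ is quasi-compact and log regular with Zariski log structure, the ideals of the irreducible components of the boundary induce all height one primes of $R$ (cf.\ \cite{KK4}), and again the groups are trivial. The condition is stable under strict base change.

\begin{dfn}
A {\em system of data} for a morphism $f\colon X\to Y$ of fine log schemes is a family of data $D_y=(Q_y;J_y,\ldots;T_y)$, natural in the point $y$, such that
\begin{itemize}
\item for $z$ near $y$, with $Q_z=Q_y/F$, we have $D_z=D_y/F$;
\item for each point $x$ over $y$, the homomorphism $Q_y\to P_x$ belongs to $T_y$.
\end{itemize}
\end{dfn}

\begin{prop}\label{prop-glue}
Let $Y$ be quasi-compact, let $(D_y)$ be a system of data for $f$, and let $\J$ be the coherent log ideal defined by the $J_y$. Let $n\geq1$ be sufficiently divisible.

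$(1)$ The ideals $K_{D_y}^{n/n_{D_y}}$ define a $\J$-admissible log ideal. Its fine log blow-up makes $f$ integral by fine base change.

$(2)$ Let $X$ and $Y$ be fs. The ideals $K_{n\phi_{D_y}}$ define a $\J$-admissible log ideal, whose fs log blow-up $Y'$ does not depend on $n$. If all $D_y$ are of permutation type, the fs base change $f_{Y'}$ is integral.

$(3)$ Let $X$ and $Y$ be fs. For each $c\geq1$, the system determines a root stack $\Y_c\to Y'$, trivial over $U_{\J}$, such that the fs base change $f_{\Y_c}$ is integral.
\end{prop}

\begin{proof}
By quasi-compactness, the $D_y$ fall into finitely many isomorphism classes. We take $n$ divisible by all $n_{D_y}$ and, in the fs case, such that each $n\phi_{D_y}$ is a minimum of elements of $Q_y$.

Let $K_y$ be either of the two families of ideals. It is coherent, by Proposition \ref{prop-finerule} (a) in the first case, and by Proposition \ref{prop-fsrule} (a) and \eqref{eq-face} in the second. By parts (b) of these propositions, $K_y$ generates the unit ideal of $Q_y[t^{-1}]$ for each $t\in J_y$. So $K_y$ contains a power of the finitely generated ideal $J_y$, and the exponent can be chosen independently of $y$. This proves admissibility.

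(1) now follows from Proposition \ref{prop-finerule} (c) and Remark \ref{rem-stalk}.

(2) The subfunctor of $Y$ represented by $Y'$ depends only on the fans $\Sigma_{D_y}$, hence not on $n$. Let $y'$ be a point of $Y'$ over $y$. Its characteristic monoid is $Q'=Q_y(\kappa)$ for some $\kappa\in\Sigma_{D_y}$. For each $x$ over $y$, the map $Q'\to(P_x)_{Q'}$ is integral, by parts (c) of the two propositions. If $D_y$ is of permutation type, then $Q'=Q_y(\tau)\times\N^k$, where $\tau=\kappa\cap A_{D_y}$ and $Q_y(\tau)$ is a face quotient of $Q_y$. We conclude by Lemma \ref{lem-sat} and Remark \ref{rem-stalk}.

(3) In the same notation, write $\kappa=\tau+\sum_{i=1}^k\R_{\geq0}v_i$, and put
$$
N^{(c)}_{\kappa}=N_{\tau}\oplus\bigoplus_i\Z cv_i,\qquad
\mathcal{B}_{y'}=\Hom(\kappa\cap N^{(c)}_{\kappa},\N)=Q_y(\tau)\times\N^k.
$$
The lattices $N^{(c)}_{\kappa}$ are compatible with passing to faces of $\kappa$. So the $\mathcal{B}_{y'}$ are the stalks of a coherent Kummer extension $\mathcal{B}$ of $\ovl{\M}_{Y'}$ inside $\ovl{\M}^{\gp}_{Y'}\otimes\Q$, that is, of a system of denominators in the sense of \cite{BV}. Let $\Y_c$ be its root stack. This is an algebraic stack with an fs log structure whose characteristic sheaf is the pull-back of $\mathcal{B}$. Over $U_{\J}$ we have $\kappa=\tau$, so the root stack is trivial there. Finally, the argument of (2) applies with $Q'=\mathcal{B}_{y'}$, on any strict smooth cover of $\Y_c$ by a scheme.
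\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm-main}}]
(a)$\Rightarrow$(b). In the fs case take $\J_1,\ldots,\J_m$ as in Definition \ref{dfn-mon}; in the fine case take $m=0$. Call a sharp fine monoid together with $m+1$ ideals a {\em marked monoid}. The ideals $\J,\J_1,\ldots,\J_m$ mark each $Q_y$ and each of its face quotients.

For a point $x$ over $y$, with $h\colon Q_y\to P_x$, and a face $F\subset P_x$, consider the local homomorphism
$$
Q_y/h^{-1}(F)\longrightarrow P_x/F,
$$
together with the marking of its source. Since $X$ is quasi-compact, these fall into a finite set $\mathcal{T}$ of isomorphism classes. For a marked monoid $(Q;J,J_1,\ldots,J_m)$, let $T(Q)$ be the set of classes of all composites
$$
Q\longrightarrow Q/F\xrightarrow{\ \sim\ }R\longrightarrow P,
$$
where $F$ is a face of $Q$, the isomorphism respects the markings, and $R\to P$ belongs to $\mathcal{T}$.

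This set is finite and stable under face quotients of $P$. If $JP=P$, then $JR=R$, because $R\to P$ is local. In that case $R\to P$ is obtained from some $Q_y[t^{-1}]\to P_x[t^{-1}]$, with $t\in\ovl{\J}_y$, by base change and a face quotient. It is then integral by (a). So $T(Q)$ makes the marked monoid $Q$ a datum. Since the members of $\mathcal{T}$ are local, we also have $T(Q)/F=T(Q/F)$ for every face $F$.

Hence the sets $T(Q_y)$ give a system of data for $f$, of permutation type in the fs case. Now apply Proposition \ref{prop-glue} (1) or (2).

(b)$\Rightarrow$(a). Let $x$ be a point over $y$. Put $Q=Q_y$, $P=P_x$ and $K=\ovl{\K}_y$, and let $t\in\ovl{\J}_y$. Choose $w\colon P\to\N$ such that $w^{-1}(0)$ is the face generated by the image of $t$. The base change $X'$ of $X$ to $Y'=\BSp_{\K}(Y)$ is the log blow-up of $\K\M_X$. By Lemma \ref{lem-lift}, $w$ factors through $P'=\ovl{\M}_{X',x'}$ for some $x'$ over $x$. Let $Q'$ be the characteristic monoid at the image of $x'$ in $Y'$.

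The monoid $Q'$ is a face quotient of some $Q\langle a^{-1}K\rangle$. As $K$ contains a power of $t$, we have $Q\langle a^{-1}K\rangle[t^{-1}]=Q[(at)^{-1}]$. So $\ovl{Q'[t^{-1}]}$ is a face quotient of $Q[t^{-1}]$. In the same way, $\ovl{P'[t^{-1}]}$ is a face quotient of $P[t^{-1}]$. Since $w$ factors through it, it equals $\ovl{P[t^{-1}]}$. Both arrows in
$$
Q[t^{-1}]\longrightarrow\ovl{Q'[t^{-1}]}\longrightarrow\ovl{P'[t^{-1}]}=\ovl{P[t^{-1}]}
$$
are integral, the second by (b). Hence $Q[t^{-1}]\to P[t^{-1}]$ is integral.
\end{proof}

\begin{rem}
The stalk $\ovl{\K}_y$ constructed above depends only on the marked monoid $Q_y$, the set $\mathcal{T}$ and the integer $n$. So $\K$ is invariant under all automorphisms of $f$ that preserve $\J$ and each $\J_i$, and its formation commutes with strict surjective base change between quasi-compact log schemes.
\end{rem}

\begin{proof}[Proof of Theorem {\rm\ref{thm-root}}]
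Use the system of data from the preceding proof, with $m=0$. Proposition \ref{prop-glue} (3) settles the integral case.

Suppose that $f$ is saturated off $\J$. By Tsuji's criterion \cite[I.4.1]{TT}, an integral homomorphism of fs monoids is saturated if and only if its ramification index is $1$ at each height one prime whose inverse image has height one. We apply this to the fs base change of $Q_y\to P_x$ to $\mathcal{B}_{y'}$, in the notation of the proof of Proposition \ref{prop-glue}.

Let $\Phi\colon\sigma_{P_x}\to\sigma_{Q_y}$ be the dual map. The dual cone of the base change is $\Phi^{-1}(\kappa)$. The criterion requires that, for each ray $\rho$ of $\Phi^{-1}(\kappa)$ mapped onto a ray of $\kappa$, the generator of $\Phi(\rho)\cap N^{(c)}_{\kappa}$ be the image of a point of $\rho\cap\Hom(P_x,\N)$.

If $\Phi(\rho)\subset\tau$, this is the same criterion for $Q_y[t^{-1}]\to P_x[t^{-1}]$, where $t\in\ovl{\J}_y$ vanishes exactly on $\tau$; so it holds by hypothesis. If $\Phi(\rho)=\R_{\geq0}v_i$, the generator is $cv_i$, and the requirement holds for all sufficiently divisible $c$. Up to isomorphism there are only finitely many tuples $(D_y,Q_y\to P_x,\kappa,\rho)$, so one $c$ works for all of them.
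\end{proof}

For Theorem \ref{thm-funct} we need a system of data that can be read off from the fibers of $f$.

\begin{lem}\label{lem-flat}
Let $Z\to B$ be a log flat and integral morphism of fs log schemes, and let $\xi$ be a point of $Z$ with image $b$. Fppf locally at $\xi$ and $b$, there is a chart $h\colon Q'\to P'$ with $\ovl{Q'}=\ovl{\M}_{B,b}$ and $\ovl{P'}=\ovl{\M}_{Z,\xi}$ that has the following property. For each face $F\subset P'$, with $G=h^{-1}(F)$, the closed subscheme $Z_F\subset Z$ defined by $P'\setminus F$ is flat over the closed subscheme $B_G\subset B$ defined by $Q'\setminus G$. In particular, $Z\to B$ is flat.
\end{lem}

\begin{proof}
By the definition of log flatness (cf.\ \cite[\S4]{Ols}), there is fppf locally an injective chart $h$ such that $Z\to B\times_{\LSp(Q')}\LSp(P')$ is flat. Localizing $Q'$ and $P'$ gives the two equalities, and then $h$ is integral. The criterion recalled in Section \ref{sec-int} shows that its restriction $G\to F$ is integral too. Since it is also injective, $\Z[G]\to\Z[F]$ is flat by \cite[(4.1)]{KK1}. Now $Z_F$ is flat over $B_G\otimes_{\Z[G]}\Z[F]$, which is flat over $B_G$. The last assertion is the case $F=P'$.
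\end{proof}

\begin{lem}\label{lem-coherent}
Let $f$ be as in Theorem {\rm\ref{thm-funct}}. For a point $y$, let $T_y$ be the set of classes of the homomorphisms $Q_y\to P_x/F'$, where $x$ lies over $y$ and $F'$ is a face of $P_x$. Then $T_y$ is finite, and for $z$ near $y$, with $Q_z=Q_y/F$, we have $T_z=T_y/F$.
\end{lem}

\begin{proof}
We may assume that $Y$ is affine with chart $Q=Q_y$, and we regard all characteristic monoids as monoids under $Q$. The fiber over $y$ is covered by \'etale neighborhoods of finitely many of its points $x_i$, on which all characteristic monoids are face quotients of the $P_{x_i}$. So $T_y$ is finite. Since $f$ is closed, these neighborhoods cover $X$ after shrinking $Y$, which gives $T_z\subset T_y/F$.

For the converse, fix a member $g\colon Q\to P=P_x/F'$ of $T_y$. Choose $w\colon P_x\to\N$ with $w^{-1}(0)=F'$, and let $v\in\sigma_Q$ be its restriction to $Q$. For a log scheme $B$ over $Y$, let $B_v$ be the set of points $b$ such that $v$ factors through $Q\to\ovl{\M}_{B,b}$. Then $g$ factors through $Q_z$ exactly when $z\in Y_v$. We have to show that $g$ occurs in $T_z$ for all $z\in Y_v$ near $y$.

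By Theorem \ref{thm-main}, there is an fs log blow-up $B\to Y$ such that $f_B\colon X_B\to B$ is integral. The morphism $f_B$ is again proper, log flat and finitely presented. After shrinking $Y$, the blow-up is pulled back from a subdivision $\Sigma$ of $\sigma_Q$. Let $\kappa\in\Sigma$ and the face $\tau$ of $\sigma_Q$ contain $v$ in their relative interiors. Then $B_v\to Y_v$ is a base change of the morphism of toric orbit closures $V(\kappa)\to V(\tau)$. This toric morphism is proper, and its map of lattices $N/N_{\kappa}\to N/N_{\tau}$ is surjective. Hence it is surjective with geometrically connected fibers, and so is $B_v\to Y_v$.

Let $W\subset X_B$ be the set of points $\xi$ admitting a homomorphism $w'\colon\ovl{\M}_{X_B,\xi}\to\N$ such that
\begin{itemize}
\item $w'$ induces $v$ on $Q$;
\item if $x'$ is the image of $\xi$ in $X$, the quotient of $P_{x'}$ by the face on which $w'$ vanishes is isomorphic to $P$ under $Q$.
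\end{itemize}
We have $f_B(W)\subset B_v$, and $W$ has a point over $x$ by Lemma \ref{lem-lift}. If a point near $\xi$ lies in $W$, composing its $w'$ with the face quotient map shows that $\xi\in W$. So $W$ is closed, and hence so is $f_B(W)$.

We claim that $f_B(W)$ is open in $B_v$. Let $\xi\in W$ have image $b$. Apply Lemma \ref{lem-flat} to $Z=X_B$ and the face $F_1\subset P'$ on which $w'$ vanishes, and let $G\subset Q'$ be its inverse image. At the points of $Z_{F_1}$, the map $w'$ factors through the characteristic monoid. So $Z_{F_1}$ maps into $W$ near $\xi$. Since $Q^{\gp}\to\ovl{\M}^{\gp}_{B,b}$ is surjective, $w'$ induces the only extension of $v$ to $\ovl{\M}_{B,b}$. So $B_G$ is the inverse image of $B_v$ near $b$. The morphism $Z_{F_1}\to B_G$ is flat and locally of finite presentation, hence open. The claim follows.

Thus $f_B(W)$ contains the connected fiber of $B_v$ over $y$. The image of $B_v\setminus f_B(W)$ in $Y$ is closed and does not contain $y$, and we remove it. Then $W\to Y_v$ is surjective, so $g$ occurs in $T_z$ for every $z\in Y_v$. As $T_y$ is finite, the proof is complete.
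\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm-funct}}]
With $T_y$ as in Lemma \ref{lem-coherent}, define ideals of $Q_y$ by
\begin{align*}
J''_y&=\{t\in Q_y\mid\text{every $h\in T_y$ with $h(t)=1$ is integral}\},\\
J'_y&=\{t\in J''_y\mid\ovl{Q_y[t^{-1}]}\text{ is free}\}.
\end{align*}
Let $z$ be near $y$, with $Q_z=\ovl{Q_y[s^{-1}]}$. By Lemma \ref{lem-coherent}, the image of $t\in Q_y$ lies in $J''_z$ (resp.\ $J'_z$) if and only if $st$ lies in $J''_y$ (resp.\ $J'_y$). So these ideals define coherent log ideals $\J''$ and $\J'$, and $(Q_y;J''_y;T_y)$ and $(Q_y;J'_y;T_y)$ are systems of data for $f$. The latter is of permutation type. We have $U=U_{\J''}$, which is therefore open, and $U_{\J'}$ is the part of $U$ where $Q_y$ is free.

Over each quasi-compact open subset of $Y$, apply Proposition \ref{prop-glue} (2) to the system with $\J'$, and Proposition \ref{prop-glue} (3) with $c=1$ to the system with $\J''$. The results depend only on the data, and the datum at $y$ depends only on $Q_y$ and the geometric fiber of $f$. Hence they glue, and they commute with strict base change. Flatness follows from Lemma \ref{lem-flat}.
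\end{proof}

We turn to the counterexample. It is reminiscent of the pinch point, which obstructs resolutions that preserve the normal crossings locus (see the introduction of \cite{Wlo}).

\begin{proof}[Proof of Theorem {\rm\ref{thm-counter}}]
We write monoids additively in this proof. Let $N=\Z^4$, and let $M$ be the dual lattice, with basis the coordinates $x_1,x_2,s,z$. Let $\tau$ be the cone spanned by the four vectors $u_{ab}=(a,b,1,0)$ with $a,b\in\{0,1\}$, and put $\sigma=\tau+\R_{\geq0}(1,0,0,2)$. Then $\tau$ is the facet $z=0$ of $\sigma$. The involution
$$
g(x_1,x_2,s,z)=(s+z-x_1,\ s-x_2,\ s,\ z)
$$
sends $u_{ab}$ to $u_{1-a,1-b}$ and fixes $(1,0,0,2)$, so it preserves $\sigma$ and $\tau$. A fixed lattice point satisfies $z=2(x_1-x_2)$, so its coordinate $z$ is even. Put
$$
\beta_0=0,\quad\beta_1=\frac{s+x_1+2x_2}{5},\quad\beta_2=\frac{2s+2x_1-x_2}{5},\quad\beta_3=s-\beta_2,\quad\beta_4=s-\beta_1.
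$$
Then $\beta_j\equiv j\beta_1$ modulo $M$. At $u_{00},u_{10},u_{01},u_{11}$, the form $5\beta_1$ takes the values $1,2,3,4$, and $5\beta_2$ takes the values $2,4,1,3$. Let $\Lambda=M+\Z\beta_1+\Z(z/5)$. The forms
$$
\gamma_{ij}=\beta_j+iz/5\qquad(0\leq i,j\leq4)
$$
represent $\Lambda/M$, and their values at the $u_{ab}$ lie in $[0,1)$.

Let $Q=\sigma^{\vee}\cap M$ and $P=\sigma^{\vee}\cap\Lambda$. Put $\til{Y}=\Spec\C[Q]\times\Gm$ and $X=\Spec\C[P]\times\Gm$, with the log structures given by $Q$ and $P$. The involution $(g,-1)$ acts freely on $\til{Y}$. Let $Y$ be the quotient, with the descended log structure. The composite $f\colon X\to\til{Y}\to Y$ is finite and Kummer log \'etale. Let $\J$ be generated by the $g$-invariant element $z\in Q$. For each $\gamma=\gamma_{ij}$ we have
$$
\{m\in M\mid m+\gamma\geq0\text{ on }\tau\}=\tau^{\vee}\cap M.
$$
By Lemma \ref{lem-directed}, the map $\tau^{\vee}\cap M\to\tau^{\vee}\cap\Lambda$ is integral. So $f$ is integral off $\J$.

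Suppose that $\BSp_{\K}(Y)\to Y$ is an isomorphism over $U_{\J}$ and makes $f$ integral. The pull-back of $\ovl{\K}$ to the closed stratum $\Gm$ of $\til{Y}$ is constant, because this stratum is connected. Its value is therefore a $g$-invariant ideal of $Q$. The corresponding subdivision of $\sigma$ is $g$-invariant and has $\tau$ as a cone. Let $\kappa$ be its unique four-dimensional cone containing $\tau$. Then $g\kappa=\kappa$. Integrality at the torus-fixed point of $\kappa$ says that $\kappa^{\vee}\cap M\to\kappa^{\vee}\cap\Lambda$ is integral. So the sets
$$
E_{\gamma}=\{m\in M\mid m+\gamma\geq0\text{ on }\kappa\}\qquad(\gamma\in\Lambda)
$$
are directed.

Let $v$ be the primitive generator of a ray of $\kappa$. The minimum of $m(v)$ over $m\in E_{\gamma}$ is $-\lfloor\gamma(v)\rfloor$. To attain it, take any $m\in M$ with this value, and add a large multiple of an element of $\kappa^{\vee}\cap M$ whose zero set in $\kappa$ is the ray of $v$. By directedness, a single $m\in E_{\gamma}$ attains the minimum for all $v$. For $\gamma=\gamma_{ij}$ this $m$ vanishes at the $u_{ab}$, so it is an integer multiple of $z$. Thus there are integers $c_{ij}$ such that
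$$
\lfloor\gamma_{ij}(v)\rfloor=c_{ij}z(v)\quad\text{for all primitive ray generators $v$ of $\kappa$}.
$$

Let $v\notin\tau$ be such a generator, so that $z(v)\geq1$. For $\gamma_{40}=4z/5$ we get $0\leq c_{40}z(v)<z(v)$. Hence $c_{40}=0$, and so $z(v)=1$. Since $5\beta_j(v)$ is an integer, it follows that
$$
5\beta_j(v)=\sum_{i=0}^4\lfloor\beta_j(v)+i/5\rfloor=\sum_{i=0}^4c_{ij},
$$
which does not depend on $v$. The forms $z,\beta_1,\beta_2,\beta_4$ span $M_{\Q}$, so there is exactly one such $v$. It must be fixed by $g$, and this contradicts $z(v)=1$.
\end{proof}

\begin{exa}\label{exa-nonqc}
Let $S$ be the smooth complex toric surface, locally of finite type, whose maximal cones are spanned by $(1,n)$ and $(1,n+1)$ for $n\geq1$. Its torus-fixed points $s_n$ form a closed discrete set. Give $S$ the trivial log structure, and $\A^1$ and $\A^2$ their toric ones. Consider
$$
f\colon X=\coprod_{n\geq1}\{s_n\}\times\A^1\longrightarrow Y=S\times\A^2,\qquad(s_n,u)\longmapsto(s_n,u,u^n).
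$$
The underlying morphism is a closed immersion, and $Y$ is log regular.

A coherent log ideal of $Y$ has constant stalk $K\subset\N^2$ along the connected set $S\times\{0\}$. For large $n$, the vector $(1,n)$ is interior to a two-dimensional cone $\kappa$ of the fan of $K$. At $(s_n,0)$, the fs base change of $f$ is then given by a local homomorphism $Q(\kappa)\to\N$. This is not integral, since a local integral homomorphism is exact, and an exact homomorphism from a sharp monoid is injective. So no fs log blow-up of $Y$ makes $f$ integral. In particular, the base must be understood to be quasi-compact in \cite[4.2]{FK} as well.

Now keep only the component $n=1$, and replace $S$ by an affine neighborhood of $s_1$. Then $f$ is proper, and it is integral over the complement of the single point $(s_1,0)$. By the same argument, an integralizing fs log blow-up has non-principal $K$, so it modifies $Y$ along all of $S\times\{0\}$. This proves the remaining assertions of Remark \ref{rem-sharp}.
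\end{exa}

\frenchspacing
\end{document}
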